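\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}

\title{Global low Mach number limit in critical Besov spaces\\ for ill-prepared data with finite temperature variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

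\begin{document}
\maketitle

\begin{abstract}
The low Mach number limit in $\RR^3$ is studied for ill-prepared data whose temperature variation is small but independent of the Mach number. Both the non-cutoff Boltzmann equation and the compressible Navier--Stokes--Fourier system are treated. Under a smallness condition in scaling critical Besov norms, global solutions are constructed with bounds uniform in time and in the Mach number. They are shown to converge strongly on every compact subset of $[0,\infty)\times\RR^3$. The collision term is controlled by the Chemin--Lerner type triple norm of Morimoto and Sakamoto, used around a Maxwellian of constant pressure. Sound waves in the resulting inhomogeneous medium are estimated by interpolation, and their local decay is deduced from the absence of embedded eigenvalues.
\end{abstract}

\section{Introduction}

We study a monatomic gas in $\RR^3$ at Mach number $\e\in(0,1]$. On the kinetic level its distribution function $F(t,x,v)$ obeys the Boltzmann equation
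\begin{equation}\label{B}
\e\pa_tF+v\cdot\nabla F=\e^{-1}Q(F,F),
\end{equation}
where $\nabla=\nabla_x$. On the fluid level its density, velocity and temperature obey the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\begin{cases}
\pa_t\varrho+\dv(\varrho u)=0,\\
\varrho(\pa_tu+u\cdot\nabla u)+\e^{-2}\nabla(\varrho\vartheta)=\dv(\lambda(\vartheta)\sS u),\\
\frac32\varrho(\pa_t\vartheta+u\cdot\nabla\vartheta)+\varrho\vartheta\,\dv u=\dv(\kappa(\vartheta)\nabla\vartheta)+\e^2\lambda(\vartheta)\,\sS u:\nabla u.
\end{cases}
\end{equation}
Here $\sS u=\nabla u+\nabla u^{T}-\frac23(\dv u)I$, and $\lambda,\kappa$ are smooth positive functions.

Our purpose is to let $\e\to0$, without restriction on the time interval, in the following regime. The variation of the temperature does not shrink with $\e$, and the data are \emph{ill-prepared}: they carry sound waves whose velocity field is as large as that of the flow itself. For \eqref{NSF} this limit was justified by Alazard \cite{Al}, locally in time and in Sobolev spaces of high order. Danchin and Liao \cite{DL} solved the limit system in critical Besov spaces, globally for small data, and listed the justification of the limit in that framework as an open question. We answer it for small data in $L^2$-based spaces, and we solve the same problem for \eqref{B} with long-range interactions.

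We now describe the setting. The collision operator is
\[
Q(F,G)=\int_{\RR^3}\int_{\mathbb S^2}|v-v_*|^\gamma\, b(\cos\omega)\,(F_*'G'-F_*G)\,d\sigma dv_*,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and $\omega$ is the angle between $v-v_*$ and $\sigma$. As usual $b$ is supported in $\omega\le\pi/2$. We assume that $\omega^{2+\nu}b(\cos\omega)$ lies between two positive constants there and has a limit at $\omega=0$, and that
\[
0<\nu<2,\qquad \max\{-3,-\tfrac32-\nu\}<\gamma\le1 .
\]
This covers every potential $r^{-s}$ with $s>1$. The Maxwellians at rest with pressure $1$ are
\[
M_a(v)=(2\pi)^{-3/2}(1+a)^{5/2}e^{-(1+a)|v|^2/2}.
\]
The density of $M_a$ is $1+a$ and its temperature is $\theta_a=(1+a)^{-1}$. We put $\mu=M_0$. The macroscopic variables are
\begin{equation}\label{mom}
\varrho=\int F\,dv,\qquad m=\frac1\e\int vF\,dv,\qquad p=\frac1\e\Big(\frac13\int|v|^2F\,dv-1\Big).
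\end{equation}
For \eqref{NSF} the corresponding variables are $\varrho$, $m=\varrho u$ and $p=\e^{-1}(\varrho\vartheta-1)+\frac\e3\varrho|u|^2$. The expected limit is
\begin{equation}\label{limit}
\begin{cases}
\rho\theta=1,\qquad \pa_t\rho+\dv(\rho u)=0,\qquad \frac52\dv u=\dv(\kappa(\theta)\nabla\theta),\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla\pi=\dv(\lambda(\theta)\sS u-\tau),\\
\tau=c_1(\theta)(\nabla^2\theta)^\circ+c_2(\theta)(\nabla\theta\otimes\nabla\theta)^\circ,
\end{cases}
\end{equation}
where $^\circ$ denotes the traceless part. For \eqref{NSF} one has $\tau=0$. For \eqref{B} the thermal stress $\tau$ is present, and \eqref{limit} is called the ghost-effect system. We always eliminate $\pi$ by the Leray projector $\PP$.

Let $\sH=L^2(\RR^3_v)$ and let $\sD$ be the space defined by the triple norm of Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}. For a Hilbert space $E$ we write $\dot B^s_E=\dot B^s_{2,1}(\RR^3_x;E)$. Energy and dissipation are measured in the Chemin--Lerner spaces
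\[
\cE^s_E=\tilde L^\infty_t(\dot B^s_E),\qquad \cT^s_E=\tilde L^2_t(\dot B^s_E),
\]
which are defined in Section 2. In the three theorems below the time interval is $[0,\infty)$, and $\delta_0,C>0$ depend only on the collision kernel or on $\lambda,\kappa$.

\begin{thm}\label{thmB}
Let $0<\e\le1$ and $F_0=M_{\alpha(x)}+\e\sqrt\mu\,\varphi(x,v)$ with
\[
\delta:=\|\alpha\|_{\dot B^{3/2}}+\|\varphi\|_{\dot B^{1/2}_\sH}+\e\|\varphi\|_{\dot B^{3/2}_\sH}\le\delta_0 .
\]
Then \eqref{B} has a unique global solution with datum $F_0$ such that $\mu^{-1/2}(F-\mu)\in\cE^{3/2}_\sH\cap\cT^{3/2}_\sD$ on bounded time intervals. It can be written as $F=M_{a(t,x)}+\e\sqrt\mu f$ with
\[
\|a\|_{\cE^{3/2}\cap\cT^{5/2}}+\|f\|_{\cE^{1/2}_\sH}+\e\|f\|_{\cE^{3/2}_\sH}+\|f\|_{\cT^{3/2}_\sD}\le C\delta .
\]
If $F_0\ge0$, then $F\ge0$.
\end{thm}

\begin{thm}\label{thmN}
Let $0<\e\le1$ and $(\varrho_0-1,u_0,\vartheta_0-1)\in H^3(\RR^3)$ with
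\[
\delta:=\|(\varrho_0-1,\e u_0,\vartheta_0-1)\|_{\dot B^{3/2}}+\|(u_0,\e^{-1}(\varrho_0\vartheta_0-1))\|_{\dot B^{1/2}}\le\delta_0 .
\]
Then the $H^3$ solution of \eqref{NSF} is global, and
\[
\|(\varrho-1,\e u,\vartheta-1)\|_{\cE^{3/2}}+\|\nabla\vartheta\|_{\cT^{3/2}}+\|(u,\e^{-1}(\varrho\vartheta-1))\|_{\cE^{1/2}\cap\cT^{3/2}}\le C\delta .
\]
\end{thm}

\begin{thm}\label{thmL}
Consider a family of solutions given by Theorem \ref{thmB}, or by Theorem \ref{thmN}, with $\e\to0$. Suppose that $(\varrho^\e,m^\e)(0)\to(\rho_0,m_0)$ in distributions and that $\rho_0-1\in L^2(\RR^3)$. Then
\[
(\varrho^\e,m^\e,p^\e)\to(\rho,\rho u,0)\quad\text{strongly in }L^r_{loc}([0,\infty)\times\RR^3),\quad r<5,
\]
where $(\rho,u)$ is the unique solution of \eqref{limit} such that $\rho(0)=\rho_0$, $\PP(\rho u)(0)=\PP m_0$ and
\begin{equation}\label{class}
\|\rho-1\|_{\cE^{3/2}\cap\cT^{5/2}}+\|\rho u\|_{\cE^{1/2}\cap\cT^{3/2}}\le C\delta_0 .
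\end{equation}
In the fluid case $c_1=c_2=0$. In the kinetic case the coefficients are given by \eqref{kappa} and \eqref{coef}, and $\mu^{-1/2}(F^\e-M_{\rho-1})\to0$ in $L^2_{loc}(\RR^3;\sH)$, locally uniformly in time.
\end{thm}

The space $\dot B^{3/2}\times\dot B^{1/2}$ for $(\rho_0-1,m_0)$ is invariant under the scaling of \eqref{limit}, and it is the $L^2$-based space of \cite{DL}. No compatibility is required among the initial pressure, velocity and temperature gradient, and $\varphi$ needs neither weights nor derivatives in $v$. The $H^3$ norm in Theorem \ref{thmN} enters no estimate, so the limit data may be rough. The $L^2$ norm in Theorem \ref{thmL} may be arbitrarily large; its finiteness is used only to let the sound waves escape. On the other hand $\delta_0$ is small, and we claim nothing for large data.

We turn to earlier work. When the temperature varies by $O(\e)$, the limit is the incompressible Navier--Stokes--Fourier system and the acoustic operator has constant coefficients. For fluids, the theory of this regime in critical spaces is due to Danchin \cite{Da}; see also \cite{DH,Fu}. For the Boltzmann equation we mention \cite{BU,GSR} and, without cutoff, \cite{CC,CGT}. Liu, Shou and Xu \cite{LSX} solved the Boltzmann equation near $\mu$ in homogeneous critical Besov spaces and asked about hydrodynamic limits in that setting.

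When the temperature variation is finite, sound travels in an unknown inhomogeneous medium. The basic results are those of M\'etivier and Schochet \cite{MeS} for the Euler equations and of Alazard \cite{Al}; both are local in time. Global results were obtained for well-prepared data near a one-dimensional diffusion wave, by Huang, Wang and Wang \cite{HWW} on the line and recently by Ju, Li and Meng \cite{JLM} on $\RR\times\mathbb T^2$. In \cite{JLM} the non-planar modes are exponentially small, and the result for ill-prepared data is local in time. On the kinetic side, \eqref{limit} and its steady version were derived formally in \cite{KGF,DEL,Bo,So,BLUY}. For hard spheres, Huang, Wang, Wang and Yang \cite{HWWY} justified the limit for a one-dimensional profile, and Esposito, Guo, Marra and Wu \cite{EGMW} justified the steady system in bounded domains with small but finite temperature variation. We know of no published result that is global in time for ill-prepared data in this regime, for either \eqref{B} or \eqref{NSF}.

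Our starting point is the work of Morimoto and Sakamoto \cite{MS}. Extending \cite{DLX} to long-range interactions, they placed the triple norm inside the Chemin--Lerner norm \cite{CL}, so that the collision term is bounded by energy times dissipation at the regularity $3/2$. Near $\mu$ this is an endpoint of regularity. Here it also provides the uniformity in $\e$, because the homogeneous $\dot B^{3/2}$ norm of a temperature profile does not change under $x\mapsto\e x$. We use their estimate at two levels. At the level $3/2$ we subtract $M_a$, where $a$ is the low frequency part of $\varrho-1$. Since $M_a$ has constant pressure, every error created in this way is microscopic, and the linear theory around $\mu$ applies. At the level $1/2$ only the pressure and the momentum remain to be estimated. They solve a damped wave system with variable sound speed, for which we interpolate between two energy estimates.

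Several other devices are borrowed. Decomposition around a local Maxwellian goes back to \cite{LYY}, and the subtraction of the Chapman--Enskog term of a temperature profile appears in \cite{HWWY}. The correction of the velocity by the heat flux is used in \cite{Al,DL}. The commutation with the acoustic operator and the defect measure argument are adapted from \cite{MeS}; we replace the pointwise decay assumed there by a theorem of Koch and Tataru \cite{KT}.

Section 2 fixes the notation. Section 3 contains the product law and two linear estimates, and Section 4 the a priori estimate. Theorems \ref{thmB}, \ref{thmN} and \ref{thmL} are proved in Sections 5, 6 and 7, respectively. The facts on the collision operator are collected in the Appendix.

\section{Preliminaries}

Fix a radial $\chi\in C_c^\infty(B(0,4/3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,3/4)$. For $j\in\mathbb Z$ put $S_j=\chi(2^{-j}D_x)$, $\Delta_j=S_{j+1}-S_j$ and $f_j=\Delta_jf$. We refer to \cite{BCD} for the Littlewood--Paley theory.

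\begin{defi}
For a Hilbert space $E$, for $0<T\le\infty$ and for $f=\sum_jf_j$, we set
\begin{gather*}
\|f\|_{\dot B^s_E}=\sum_j2^{js}\|f_j\|_{L^2_xE},\qquad
\|f\|_{\cE^s_E}=\sum_j2^{js}\|f_j\|_{L^\infty(0,T;L^2_xE)},\\
\|f\|_{\cT^s_E}=\sum_j2^{js}\|f_j\|_{L^2(0,T;L^2_xE)},\qquad
\|f\|_{\cT^*}=\sum_j2^{3j/2}\min\{1,2^j\}\|f_j\|_{L^2(0,T;L^2_x)} .
\end{gather*}
The subscript $E$ is omitted when $E$ has finite dimension.
\end{defi}

We have $\dot B^{3/2}_E\subset L^\infty_xE$, $\dot B^{1/2}_E\subset L^3_xE$, $\dot B^s\subset\dot H^s$, $\cE^s_E\subset L^\infty_t\dot B^s_E$ and $\cT^s_E\subset L^2_t\dot B^s_E$. The index $s$ may be raised for $S_0f$ and lowered for $(1-S_0)f$, and
\begin{equation}\label{hybrid}
\|f\|_{\cT^*}\sim\|S_0f\|_{\cT^{5/2}}+\|(1-S_0)f\|_{\cT^{3/2}} .
\end{equation}

\begin{defi}
$\sD$ is the Hilbert space of functions of $v$ with finite triple norm
\[
\|f\|_\sD^2=\iiint|v-v_*|^\gamma b\,\Big\{\mu_*(f'-f)^2+f_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big\}\,d\sigma dv_*dv .
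\]
Its dual for the scalar product $(\cdot,\cdot)$ of $\sH$ is $\sD'$. We also put $\sZ=\{f:\la v\ra^3f\in H^{\nu/2}\}$.
\end{defi}

Thus $\cT^s_\sD$ is the homogeneous Chemin--Lerner type triple norm of \cite{MS}. Let $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$. By Lemma \ref{known}, $\sZ\subset\sH\cap\sD$, $\la v\ra\sZ\subset\sD'$, and
\begin{equation}\label{Gamma}
\Gamma:\sH\times\sD\to\sD'\quad\text{and}\quad\Gamma:\sD\times\sZ\to\sD'\quad\text{are bounded.}
\end{equation}
Let $\bP$ be the orthogonal projection onto $\mathrm{span}\{1,v,|v|^2\}\sqrt\mu$, and $\bP^\perp=\mathbf I-\bP$. We call $h$ microscopic if $\bP h=0$. The function $\Gamma(f,g)+\Gamma(g,f)$ is always microscopic. Put
\[
N_a=\mu^{-1/2}M_a,\qquad N_a'=\pa_aN_a,\qquad \cL_ah=-\Gamma(N_a,h)-\Gamma(h,N_a),\qquad\cL=\cL_0 .
\]
For small $a$, the map $a\mapsto\cL_a$ is smooth with values in the bounded operators $\sD\to\sD'$. By the coercivity \eqref{coer}, $\cL_a$ is an isomorphism between the microscopic subspaces of $\sD$ and $\sD'$. We denote its inverse by $\cL_a^{-1}$. The kernel of $\cL_a$ in $\sD$ is $\mathrm{span}\{1,v,|v|^2\}N_a$.

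Since $\int v\otimes v\,M_a\,dv=I$ for all $a$, the function $vN_a'$ is microscopic. We define
\begin{gather*}
\sA=(v\otimes v)^\circ\sqrt\mu,\qquad\sB=\tfrac12(|v|^2-5)v\sqrt\mu=-vN_0',\\
\hat\sA=\cL^{-1}\sA,\qquad\hat\sB=\cL^{-1}\sB,\qquad\Psi_a=\cL_a^{-1}(vN_a').
\end{gather*}
By Lemma \ref{burnett} these functions belong to $\sZ$, and $a\mapsto\Psi_a\in\sZ$ is smooth. Invariance under $O(3)$ shows that $\hat\sA$ is even, that $\Psi_a$ is odd, and that
\begin{equation}\label{kappa}
(\hat\sA,\sA:\nabla u)=\lambda_0\,\sS u,\qquad(\hat\sB_i,\sB_j)=\kappa_0\delta_{ij},\qquad(\Psi_{a,i},\sB_j)=-\theta_a^2\,\kappa(\theta_a)\delta_{ij},
\end{equation}
with $\lambda_0>0$ and $\kappa(1)=\kappa_0>0$. This defines $\lambda_0$ and $\kappa$ in the kinetic case. In the fluid case we put $\lambda_0=\lambda(1)$ and $\kappa_0=\kappa(1)$.

Finally we remove $\e$. We say that $z$ has weight $l$ if it is rescaled as $z^\e(t,x)=\e^{-l}z(t/\e^2,x/\e)$. Then
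\begin{equation}\label{scale}
\|z^\e\|_{\cE^s}\sim\e^{3/2-s-l}\|z\|_{\cE^s},\qquad\|z^\e\|_{\cT^s}\sim\e^{5/2-s-l}\|z\|_{\cT^s}.
\end{equation}
Give the weight $0$ to $F,\varrho,\vartheta,a$ and the weight $1$ to $u,m,p,f$. This reduces Theorems \ref{thmB} and \ref{thmN} to the case $\e=1$, which is assumed until Section 7.

\section{Chemin--Lerner type estimates}

The first lemma is an abstract homogeneous version of \cite[Lemma 3.1]{MS}.

\begin{lem}\label{product}
Let $\beta:E_1\times E_2\to E_3$ be a bounded bilinear map between Hilbert spaces. Let $s_1,s_2\le3/2$ with $s_1+s_2>0$, and let $\mathcal X$ stand for $\cE$ or $\cT$. Then
\[
\|\beta(f,g)\|_{\mathcal X^{s_1+s_2-3/2}_{E_3}}\lesssim\|f\|_{\cE^{s_1}_{E_1}}\|g\|_{\mathcal X^{s_2}_{E_2}} .
\]
If $\phi$ is a smooth $E$-valued function near $0\in\RR^d$ and $\|a\|_{\cE^{3/2}}$ is small, then $\|\phi(a)-\phi(0)\|_{\cE^{3/2}_E}\lesssim\|a\|_{\cE^{3/2}}$. The constants do not depend on $T$.
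\end{lem}

\begin{proof}
Normalize both norms on the right to $1$, and let $r\in\{2,\infty\}$ be the time exponent of $\mathcal X$. Below $(d_l)$ denotes sequences with $\sum_ld_l\lesssim1$. By Bernstein's inequality and $s_1\le3/2$, we have $\|S_{l-1}f\|_{L^\infty_{t,x}E_1}\lesssim2^{l(3/2-s_1)}$. Hence $\beta(S_{l-1}f,g_l)$, whose spectrum lies in an annulus of size $2^l$, is bounded in $L^r_tL^2_xE_3$ by $d_l2^{l(3/2-s_1-s_2)}$. The same holds for $\beta(f_l,S_{l-1}g)$. For $|l-l'|\le1$, Bernstein's inequality from $L^1_x$ to $L^2_x$ gives
\[
2^{j(s_1+s_2-3/2)}\|\Delta_j\beta(f_l,g_{l'})\|_{L^r_tL^2_xE_3}\lesssim d_l\,2^{(j-l)(s_1+s_2)},
\]
and the left side vanishes for $j>l+4$. Summation over Bony's decomposition proves the first claim. The second is the composition estimate \cite[Theorem 2.61]{BCD}. Its proof uses only the chain rule and Bernstein's inequality, and applies to Hilbert-valued $\phi$ and to the norm $\cE^{3/2}$.
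\end{proof}

In particular, multiplication by $\phi(a)$ is bounded on $\mathcal X^s$ for $-3/2<s\le3/2$, with norm $O(\|a\|_{\cE^{3/2}})$ if $\phi(0)=0$. We shall use this without comment.

The next lemma is the macro-micro energy estimate of \cite{Ka,Guo}, applied to each dyadic block as in \cite{DLX,MS,LSX}.

\begin{lem}\label{linear}
Let $s\le3/2$, $g_0\in\dot B^s_\sH$ and $J\in\cT^s_{\sD'}$ with $\bP J=0$. Then $(\pa_t+v\cdot\nabla+\cL)g=J$, $g(0)=g_0$, has a unique solution which belongs to $\cE^s_\sH\cap\cT^s_\sD$ on bounded intervals. Uniformly in $T$,
\[
\|g\|_{\cE^s_\sH}+\|\bP^\perp g\|_{\cT^s_\sD}+\sum_j2^{js}\min\{1,2^j\}\|\bP g_j\|_{L^2_{t,x,v}}\lesssim\|g_0\|_{\dot B^s_\sH}+\|J\|_{\cT^s_{\sD'}} .
\]
\end{lem}

\begin{proof}
Since $\cL+1$ is coercive on $\sH\cap\sD$, each block $g_j$ exists by the variational theorem of J.-L.~Lions. Lemma \ref{chain} gives the energy identity, and hence uniqueness. With $h=\bP^\perp g$ we obtain
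\begin{equation}\label{basic}
\frac d{dt}\|g_j\|^2_{L^2_x\sH}+c\|h_j\|^2_{L^2_x\sD}\lesssim\|J_j\|^2_{L^2_x\sD'} .
\end{equation}
Write $\bP g_j=(\tilde\rho+\tilde u\cdot v+\frac12\tilde\theta(|v|^2-3))\sqrt\mu$. Up to errors bounded in $L^2_x$ by $C(1+2^j)\|h_j\|_{L^2_x\sD}+C\|J_j\|_{L^2_x\sD'}$, the moments of the equation read
\begin{gather*}
\pa_t\tilde\rho+\dv\tilde u=0,\qquad\pa_t\tilde u+\nabla(\tilde\rho+\tilde\theta)=0,\qquad\pa_t\tilde\theta+\tfrac23\dv\tilde u=0,\\
\pa_t(\sA,h_j)+\sS\tilde u=0,\qquad\pa_t(\sB,h_j)+\tfrac52\nabla\tilde\theta=0 .
\end{gather*}
Put $I_j=\int\{(\sB,h_j)\cdot\nabla\tilde\theta+(\sA,h_j):\nabla\tilde u+\eta\,\tilde u\cdot\nabla\tilde\rho\}dx$ with $\eta>0$ small. Then $|I_j|\lesssim2^j\|g_j\|^2_{L^2_x\sH}$. Since $\int\sS\tilde u:\nabla\tilde u\ge\|\nabla\tilde u\|_2^2$, we also have
\[
\frac{dI_j}{dt}+c\,4^j\|\bP g_j\|_{L^2_{x,v}}^2\lesssim(1+4^j)\|h_j\|^2_{L^2_x\sD}+\|J_j\|^2_{L^2_x\sD'} .
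\]
Divide this by $1+4^j$ and add a small multiple of the result to \eqref{basic}. Then integrate in time, take square roots and sum with the weights $2^{js}$.
\end{proof}

We next consider damped sound waves in a medium of variable temperature. The term $\dv((\theta-1)w)$ below is not a perturbation, since it is of first order and acts over an unbounded time.

\begin{lem}\label{sound}
Let $\kappa_1>0$ and $T<\infty$. Suppose that
\[
\eta:=\|\theta-1\|_{L^\infty_{t,x}}+\|\nabla\theta\|_{L^\infty_tL^3_x}+\|(\pa_t\theta,\nabla^2\theta)\|_{L^2_tL^3_x}
\]
is small, and that $U=(p,w)\in C_tL^2\cap L^2_tH^1$ solves
\begin{equation}\label{wave}
\pa_tp+\tfrac53\dv(\theta w)-\kappa_1\Delta p=J_1,\qquad\pa_tw+\nabla p-\lambda_0\dv\sS w=J_2 .
\end{equation}
Then $\|U\|_{\cE^{1/2}\cap\cT^{3/2}}\lesssim\|U(0)\|_{\dot B^{1/2}}+\|J\|_{\cT^{-1/2}}$. The constant and the threshold for $\eta$ do not depend on $T$.
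\end{lem}

\begin{proof}
On a bounded interval the parabolic system \eqref{wave} is well posed for data in $H^s$ and sources in $L^2_tH^{s-1}$, $s=0,1$. We claim that
\begin{equation}\label{01}
\|U\|_{L^\infty_t\dot H^s}+\|U\|_{L^2_t\dot H^{s+1}}\lesssim\|U(0)\|_{\dot H^s}+\|J\|_{L^2_t\dot H^{s-1}},\qquad s=0,1 .
\end{equation}
Put $d=\dv(\theta w)$ and
\[
I_0=\int\big(p^2+\tfrac53\theta|w|^2\big)dx,\qquad I_1=\int\big(\theta|\nabla p|^2+\tfrac53d^2+|\curl w|^2\big)dx .
\]
The embedding $\dot H^1\subset L^6$ gives $\|\nabla((\theta-1)w)\|_2\lesssim\eta\|\nabla w\|_2$, so that $I_s\sim\|U\|^2_{\dot H^s}$. We have
\begin{align*}
\tfrac12I_0'&=\int p\,\pa_tp+\tfrac53\theta w\cdot\pa_tw+\tfrac56\pa_t\theta\,|w|^2,\\
\tfrac12I_1'&=\int-\dv(\theta\nabla p)\,\pa_tp+\big(\curl\curl w-\tfrac53\theta\nabla d\big)\cdot\pa_tw+\pa_t\theta\big(\tfrac12|\nabla p|^2-\tfrac53w\cdot\nabla d\big).
\end{align*}
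When \eqref{wave} is inserted, the contributions of its first order terms cancel in both lines after one integration by parts. For $\theta=1$ the second order terms contribute at most $-c\|U\|^2_{\dot H^{s+1}}$. The multipliers of $\pa_tp$ and $\pa_tw$ differ from their values for $\theta=1$ by $O(\eta\|U\|_{\dot H^1})$ in $\dot H^1$ when $s=0$, and by $O(\eta\|U\|_{\dot H^2}+\|\nabla^2\theta\|_3\|U\|_{\dot H^1})$ in $L^2$ when $s=1$. The terms with $\pa_t\theta$ are estimated by H\"older's inequality with the exponents $3,6,2$. Therefore
\[
I_s'+c\|U\|^2_{\dot H^{s+1}}\lesssim\|(\pa_t\theta,\nabla^2\theta)\|_3^2\,I_s+\|J\|^2_{\dot H^{s-1}},
\]
and Gronwall's inequality gives \eqref{01}.

Let $U^l$ be the solution with datum $\Delta_lU(0)$ and source $\Delta_lJ$. Then $U=\sum_lU^l$, and the two cases of \eqref{01} give
\[
\|\Delta_jU^l\|_{L^\infty_tL^2}+2^j\|\Delta_jU^l\|_{L^2_tL^2}\lesssim\min\{1,2^{l-j}\}\big(\|\Delta_lU(0)\|_2+2^{-l}\|\Delta_lJ\|_{L^2_tL^2}\big).
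\]
Since $\sum_j2^{j/2}\min\{1,2^{l-j}\}\lesssim2^{l/2}$, the lemma follows.
\end{proof}

\section{Estimate on the macroscopic part and a priori estimate}

\subsection{The macroscopic part}

This subsection is common to both models. Given $(\varrho,m,p)$, we put
\begin{equation}\label{defa}
a=S_0(\varrho-1),\qquad n=\varrho-1-a,\qquad w=m+\nabla K(a),\qquad K'(a)=\tfrac25\theta_a\kappa(\theta_a).
\end{equation}
The conservation laws will be written as
\begin{equation}\label{cons}
\pa_t\varrho+\dv m=0,\qquad\pa_tm+\nabla p+\dv\Sigma=0,\qquad\pa_tp+\tfrac53\dv(\theta_aw)+\tfrac23\dv q=0 .
\end{equation}
The two levels of regularity are measured by
\[
Y=\|(\varrho-1,m,p)\|_{\cE^{3/2}\cap\cT^*},\qquad V=\|(m,p)\|_{\cE^{1/2}\cap\cT^{3/2}} .
\]
From \eqref{hybrid} and $\pa_ta=-\dv S_0m$ we get
\begin{equation}\label{aY}
\|a\|_{\cE^{3/2}\cap\cT^{5/2}}+\|n\|_{\cE^{1/2}\cap\cT^{1/2}\cap\cT^{3/2}}+\|\pa_ta\|_{\cT^{3/2}}\lesssim Y,\qquad\|\pa_ta\|_{\cT^{1/2}}\lesssim V .
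\end{equation}

\begin{lem}\label{macro}
Let $T<\infty$. Suppose that \eqref{cons} holds with
\begin{equation}\label{const}
\Sigma=-\lambda_0\sS m+R_1+\pa_tS_0W_1,\qquad q=-\kappa_0\nabla p+R_2+\pa_tS_0W_2,
\end{equation}
and that $(\varrho-1,m,p,W)\in C_tL^2$. If $Y+V$ is small, then
\[
V\lesssim\|(m,p)(0)\|_{\dot B^{1/2}}+\Xi,\qquad\Xi:=Y+\|R\|_{\cT^{1/2}}+\|W\|_{\cE^{3/2}\cap\cT^{3/2}},
\]
uniformly in $T$.
\end{lem}

\begin{proof}
We introduce
\[
\bar p=p+\tfrac23\dv S_0W_2,\qquad\bar w=w+\dv S_0W_1-\tfrac6{25}\kappa_0\nabla S_0\bar p .
\]
The last term will cancel an antidiffusion coming from $\pa_t\nabla K(a)$. Since $YV\le Y$, we have
\begin{equation}\label{diff}
\|(\bar p-p,\bar w-m)\|_{\cE^{1/2}\cap\cT^{3/2}}+\|\nabla S_0W\|_{\cT^{1/2}}+\|\theta_aw-m\|_{\cT^{3/2}}\lesssim\Xi .
\end{equation}
Let $\equiv$ denote equality up to $O(\Xi)$ in $\cT^{-1/2}$. By \eqref{hybrid}, $\Delta(1-S_0)p\equiv0$ and $\nabla\Delta S_0p\equiv0$. Equations \eqref{cons} and \eqref{const} give
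\begin{equation}\label{two}
\pa_t\bar p+\tfrac53\dv(\theta_aw)\equiv\tfrac23\kappa_0\Delta p,\qquad\pa_t(m+\dv S_0W_1)+\nabla p\equiv\lambda_0\dv\sS m .
\end{equation}
Moreover $\dv(\theta_aw)\equiv\dv(\theta_a\bar w)+\frac6{25}\kappa_0\Delta p$, and
\[
\pa_t\nabla K(a)=-\nabla\big(K'(a)\dv S_0m\big)\equiv-\tfrac25\kappa_0\nabla\dv S_0m .
\]
The operator $\nabla S_0$ is bounded on $\cT^{-1/2}$. Applying it to the first equation of \eqref{two} and using \eqref{diff}, we find $\pa_t\nabla S_0\bar p\equiv-\frac53\nabla\dv S_0m$. Hence $\pa_t(\nabla K(a)-\frac6{25}\kappa_0\nabla S_0\bar p)\equiv0$, and altogether
\[
\pa_t\bar p+\tfrac53\dv(\theta_a\bar w)-\tfrac4{15}\kappa_0\Delta\bar p\equiv0,\qquad\pa_t\bar w+\nabla\bar p-\lambda_0\dv\sS\bar w\equiv0 .
\]
By \eqref{aY}, $\theta_a$ satisfies the hypothesis of Lemma \ref{sound} with $\eta\lesssim Y+V$. That lemma and \eqref{diff} complete the proof.
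\end{proof}

\subsection{A priori estimate for the Boltzmann equation}

With $F=\mu+\sqrt\mu g$, equation \eqref{B} becomes
\begin{equation}\label{geq}
\pa_tg+v\cdot\nabla g+\cL g=\Gamma(g,g).
\end{equation}
Define $a$ and $n$ by \eqref{mom} and \eqref{defa}. Then define $f$ and $k$ by
\begin{equation}\label{dec}
F=M_a+\sqrt\mu f,\qquad f=nN_a'+m\cdot vN_a+\tfrac12p\,\big((1+a)|v|^2-3\big)N_a-\Psi_a\cdot\nabla a+k .
\end{equation}
The first three terms of $f$ lie in $\ker\cL_a$. They carry its mass, momentum and energy, respectively, so $\bP k=0$. Since $\cL_af=\cL_ak-v\cdot\nabla N_a$, we have
\begin{equation}\label{feq}
(\pa_t+v\cdot\nabla)f+N_a'\pa_ta+\cL_ak=\Gamma(f,f).
\end{equation}
By parity, isotropy and \eqref{kappa},
\[
\int v\otimes v\,F\,dv=(1+p)I+(\sA,k),\qquad\frac12\int|v|^2vF\,dv=\frac52\theta_am+\theta_a^2\kappa(\theta_a)\nabla a+(\sB,k).
\]
Thus \eqref{cons} holds with $\Sigma=(\sA,k)$ and $q=(\sB,k)$. We put
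\[
X=\|a\|_{\cE^{3/2}\cap\cT^{5/2}}+\|f\|_{\cE^{1/2}_\sH\cap\cE^{3/2}_\sH}+\|f\|_{\cT^{3/2}_\sD},\qquad
X_0=\|a(0)\|_{\dot B^{3/2}}+\|f(0)\|_{\dot B^{1/2}_\sH\cap\dot B^{3/2}_\sH}.
\]
Note that $Y+V\lesssim X$.

\begin{lem}\label{apriori}
Let $T<\infty$, and let $g\in\cE^s_\sH\cap\cT^s_\sD$ for $s=0$ and $s=3/2$ solve \eqref{geq}. If $X$ is small, then uniformly in $T$,
\[
X+\|k\|_{\cT^{1/2}_\sD}\lesssim\Lambda:=X_0+X^2 .
\]
\end{lem}

\begin{proof}
The hypothesis on $g$ makes all the norms below finite.

\emph{Step 1: the level $3/2$.} Put $\tilde g=aN_0'+f$ and $r_a=N_a-N_0-aN_0'$, so that $g=\tilde g+r_a$. The mass of $M_a$ is affine in $a$, its second moments are constant, and its odd moments vanish. Hence $r_a$ and $vr_a$ are microscopic. In particular $\bP\tilde g=\bP g$. As $\cL N_0'=0$, we have
\[
(\pa_t+v\cdot\nabla+\cL)\tilde g=\Gamma(N_a-N_0,f)+\Gamma(f,N_a-N_0)+\Gamma(f,f)-(N_a'-N_0')(\pa_ta+v\cdot\nabla a),
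\]
and the right side is microscopic. It is $O(X^2)$ in $\cT^{3/2}_{\sD'}$ by Lemma \ref{product}, \eqref{Gamma} and \eqref{aY}. Here the second bound of \eqref{Gamma} is used for $\Gamma(f,N_a-N_0)$. Lemma \ref{linear} therefore gives
\[
Y+\|f\|_{\cE^{3/2}_\sH}+\|\bP^\perp f\|_{\cT^{3/2}_\sD}\lesssim\Lambda .
\]
Apply $\bP^\perp$ to \eqref{dec}. The resulting coefficients of $n,m,p$ vanish at $a=0$. Hence
\begin{equation}\label{k32}
\|k\|_{\cE^{3/2}_\sH\cap\cT^{3/2}_\sD}\lesssim\Lambda+X^2+Y\lesssim\Lambda .
\end{equation}

\emph{Step 2: the microscopic part at the level $1/2$.} Insert \eqref{dec} into \eqref{feq} and apply $\bP^\perp$. We obtain
\begin{equation}\label{keq}
\pa_tk+\bP^\perp(v\cdot\nabla k)+\cL k=-\sA:\nabla m-\sB\cdot\nabla p+J .
\end{equation}
We list the terms of $J$ with their bounds in $\cT^{1/2}_{\sD'}$, writing $\phi$ for smooth $\sD'$-valued functions.
\begin{itemize}
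\item The term $(\cL-\cL_a)k$ is $O(X\|k\|_{\cT^{1/2}_\sD})$.
\item The term $\Gamma(f,f)$ is $O(\|f\|_{\cE^{1/2}_\sH}\|f\|_{\cT^{3/2}_\sD})=O(X^2)$.
\item Derivatives falling on the coefficients in \eqref{dec} give $\phi(a)\,z\,\nabla_{t,x}a$ with $z\in\{n,m,p,\nabla a\}$. These terms are $O(\|z\|_{\cE^{1/2}}\|\nabla_{t,x}a\|_{\cT^{3/2}})=O(X^2)$.
\item The terms $\phi(a)\pa_t(a,n,m,p)$ and $\phi(a)\nabla(m,p)$ occur only with $\phi(0)=0$. They are $O(X^2)$, because the conservation laws express $\pa_t(\varrho,m,p)$ through first derivatives of moments of $f$, and $\|f\|_{\cT^{3/2}_\sD}\le X$.
\item The terms $\phi(a)\nabla n$, $\phi(a)\nabla^2a$ and $\phi(a)\nabla\pa_ta$ are $O(Y)$ by \eqref{aY}.
\end{itemize}
So $\|J\|_{\cT^{1/2}_{\sD'}}\lesssim\Lambda+X\|k\|_{\cT^{1/2}_\sD}$. Since $\bP k=0$, the energy identity for the blocks of \eqref{keq} and \eqref{coer} bound $\|k\|_{\cE^{1/2}_\sH\cap\cT^{1/2}_\sD}$ by $C(X_0+V+\|J\|_{\cT^{1/2}_{\sD'}})$. For small $X$ we conclude that
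\begin{equation}\label{k12}
\|k\|_{\cE^{1/2}_\sH\cap\cT^{1/2}_\sD}\lesssim\Lambda+V,\qquad\|J\|_{\cT^{1/2}_{\sD'}}\lesssim\Lambda .
\end{equation}

\emph{Step 3: the macroscopic part at the level $1/2$.} Testing \eqref{keq} with $\hat\sA$ and $\hat\sB$ gives
\begin{align*}
\Sigma+\lambda_0\sS m&=-\pa_t(\hat\sA,k)+(\hat\sA,J-v\cdot\nabla k),\\
q+\kappa_0\nabla p&=-\pa_t(\hat\sB,k)+(\hat\sB,J-v\cdot\nabla k).
\end{align*}
The last term of each line is $O(\Lambda)$ in $\cT^{1/2}$, by \eqref{k32}, \eqref{k12} and $\la v\ra\sZ\subset\sD'$. We use these identities only after applying $S_0$. For the high frequencies we have directly
\[
\|(1-S_0)(\Sigma+\lambda_0\sS m,\ q+\kappa_0\nabla p)\|_{\cT^{1/2}}\lesssim\|k\|_{\cT^{3/2}_\sD}+Y\lesssim\Lambda .
\]
Hence \eqref{const} holds with $W_1=-(\hat\sA,k)$, $W_2=-(\hat\sB,k)$ and $\Xi\lesssim\Lambda$. Lemma \ref{macro} gives $V\lesssim\Lambda$. Together with \eqref{aY}, \eqref{k32} and \eqref{k12}, this bounds every term of \eqref{dec} and proves the lemma.
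\end{proof}

\section{Local existence and non-negativity of solutions}

\begin{lem}[Local existence]\label{local}
If $\|g_0\|_{\dot B^{3/2}_\sH}$ is small, then \eqref{geq} has a unique solution $g\in\cE^{3/2}_\sH\cap\cT^{3/2}_\sD$ on $[0,1]$, and $g$ is a Lipschitz function of $g_0$ in these norms. If in addition $g_0\in\dot B^0_\sH$, then $g\in\cE^0_\sH\cap\cT^0_\sD$.
\end{lem}

\begin{proof}
On $[0,1]$ we have $\|\bP g\|_{\cT^s_\sD}\lesssim\|g\|_{\cE^s_\sH}$, so Lemma \ref{linear} controls the full norm of $\cE^s_\sH\cap\cT^s_\sD$. For $s=0,3/2$, Lemma \ref{product} gives $\|\Gamma(g,h)\|_{\cT^s_{\sD'}}\lesssim\|g\|_{\cE^s_\sH}\|h\|_{\cT^{3/2}_\sD}$. Hence the Picard iteration is a contraction on a small ball for $s=3/2$, and the iterates stay bounded for $s=0$. If $h$ is another solution, write
\[
\Gamma(g,g)-\Gamma(h,h)=\Gamma(g,g-h)+\Gamma(g-h,h).
\]
The norm $\|g\|_{\cE^{3/2}_\sH}$ is small, and $\|h\|_{\cT^{3/2}_\sD}$ is small on short intervals. Therefore $h=g$.
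\end{proof}

\begin{lem}[Non-negativity]\label{positive}
If $\|g_0\|_{\dot B^{3/2}_\sH}$ is small and $\sqrt\mu+g_0\ge0$, then $G=\sqrt\mu+g\ge0$ on $[0,1]$.
\end{lem}

\begin{proof}
We use an energy estimate for the negative part, as in \cite[Section 6]{MS}. Multiplication by $\chi(x/R)$ is bounded on $\dot B^{3/2}_\sH$ uniformly in $R$. By density, $\chi(x/R)g_0\to g_0$ in that space as $R\to\infty$. These data belong to $\dot B^0_\sH$ and satisfy the sign condition, so we may assume $g_0\in\dot B^0_\sH$. Write $G=G_+-G_-$ with $G_\pm=\max\{\pm G,0\}$. Since $(\pa_t+v\cdot\nabla)G=\Gamma(G,G)$, Lemma \ref{chain} gives
\[
\frac12\frac d{dt}\|G_-\|^2_{L^2_{x,v}}=\int\Big\{-(\Gamma(G_+,G_+),G_-)+(\Gamma(G_+,G_-),G_-)+(\Gamma(G_-,G),G_-)\Big\}dx .
\]
The first term is non-positive, because $G_+G_-=0$ removes the loss part. By \eqref{coer} and \eqref{Gamma} we have $(\Gamma(\sqrt\mu,h),h)\le-2c\|h\|_\sD^2+C\|h\|_\sH^2$. Since $\|G_+-\sqrt\mu\|_\sH\le\|g\|_\sH$ is small, the second term is at most $-c\|G_-\|^2_\sD+C\|G_-\|_\sH^2$. The third is at most $C\|G_-\|_\sH\|G\|_\sD\|G_-\|_\sD$. Hence
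\[
\frac d{dt}\|G_-\|^2_{L^2_{x,v}}\lesssim\big(1+\|g\|^2_{L^\infty_x\sD}\big)\|G_-\|^2_{L^2_{x,v}} .
\]
The first factor on the right is integrable in time, so $G_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $\alpha-a(0)=(1-S_0)\alpha-S_0(\varphi,\sqrt\mu)$, which is $O(\delta)$ in $\dot B^{1/2}\cap\dot B^{3/2}$. Since $f(0)=\varphi+N_\alpha-N_{a(0)}$, it follows that $X_0\lesssim\delta$.

Suppose first that $\alpha\in\dot B^0$ and $\varphi\in\dot B^0_\sH$, so that $g_0\in\dot B^0_\sH$. The dyadic blocks of the local solution are continuous in time. Hence $X$ is a continuous function of $T$ which tends to $X_0$ as $T\to0$. By Lemma \ref{apriori}, $X\le C\delta$ as long as the solution exists. As $\|g\|_{\cE^{3/2}_\sH}\lesssim X$, Lemma \ref{local} can be applied at each integer time. The solution is global, and
\begin{equation}\label{global}
X+\|k\|_{\cT^{1/2}_\sD}\lesssim\delta\qquad\text{for }T=\infty .
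\end{equation}
In general, we apply this to $(1-S_{-l})(\alpha,\varphi)$ and let $l\to\infty$. By Lemma \ref{local} the solutions converge in $\cE^{3/2}_\sH\cap\cT^{3/2}_\sD$ on bounded intervals, and \eqref{global} persists by Fatou's lemma. Uniqueness and non-negativity follow from Lemmas \ref{local} and \ref{positive} on successive intervals.
\end{proof}

\section{The Navier--Stokes--Fourier system}

\begin{proof}[Proof of Theorem \ref{thmN}]
Put $r=\log\varrho$, $h=\log\vartheta$, $z=(u,h)$ and $U=(r,z)$. By the local theory \cite{Ka} there is a unique solution with $U\in C_tH^3$ and $\nabla z\in L^2_tH^3$, and it can be continued as long as $\|U\|_{H^3}$ stays bounded. It satisfies
\begin{equation}\label{Ueq}
\begin{gathered}
\pa_tr+\dv u=J_0:=-u\cdot\nabla r,\qquad\pa_tu+\nabla(r+h)-\lambda_0\dv\sS u=J_1,\\
\tfrac32\pa_th+\dv u-\kappa_0\Delta h=J_2 .
\end{gathered}
\end{equation}
Here $J_1$ and $J_2$ are sums of terms of the forms
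\[
u\cdot\nabla z,\qquad(\vartheta-1)\nabla(r+h),\qquad\phi_0(U)\nabla^2z,\qquad\phi(U)\nabla z\otimes\nabla z,
\]
where $\phi,\phi_0$ denote smooth functions with $\phi_0(0)=0$. In this section we put
\[
X_1=\|U\|_{\cE^{3/2}}+\|r\|_{\cT^*}+\|z\|_{\cT^{5/2}},\qquad X=X_1+V,\qquad\Lambda=\delta+X^2,
\]
and we suppose that $X$ is small. We have $(m,p)=(I+\phi_0(U))(u,r+h)$, so $V\sim\|(u,r+h)\|_{\cE^{1/2}\cap\cT^{3/2}}$. Lemma \ref{product} now gives $\|J\|_{\cT^{1/2}}\lesssim X^2$ for $J=(J_0,J_1,J_2)$.

\emph{Step 1: the level $3/2$.} For small $\eta>0$ the functional
\[
I_j=\|r_j\|_2^2+\|u_j\|_2^2+\tfrac32\|h_j\|_2^2+\frac\eta{1+4^j}\int u_j\cdot\nabla r_j\,dx
\]
is equivalent to $\|U_j\|_2^2$. From \eqref{Ueq},
\[
I_j'+c\min\{1,4^j\}\|r_j\|_2^2+c\,4^j\|z_j\|_2^2\lesssim4^{-j}\|\Delta_jJ\|_2^2+\Big|\int r_j\,\Delta_jJ_0\,dx\Big| .
\]
For $j\le0$ the last term is absorbed by Young's inequality. For $j>0$ it is at most $C\|r_j\|_2\,e_j$, where $e_j=\|\nabla u\|_\infty\|r_j\|_2+\|[\Delta_j,u\cdot\nabla]r\|_2$. The commutator estimate \cite[Lemma 2.100]{BCD}, in its time-dependent form, yields
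\[
\sum_j2^{3j/2}\|e_j\|_{L^2_t}\lesssim\|u\|_{\cT^{5/2}}\|r\|_{\cE^{3/2}} .
\]
Integrating and summing, we get $X_1\lesssim\Lambda$. It follows that $Y\lesssim\Lambda$. Indeed, $(m,p)-(u,r+h)$ is $O(X^2)$ in $\cT^{3/2}$, while $e^r-e^{S_0r}$ and $\nabla e^{S_0r}$ are $O(X_1)$ in $\cT^{3/2}$.

\emph{Step 2: the level $1/2$.} The conservation laws take the form \eqref{cons} with
\begin{equation}\label{SigmaN}
\begin{aligned}
\Sigma&=\varrho(u\otimes u)^\circ-\lambda(\vartheta)\sS u,\\
q&=\tfrac52(\vartheta-\theta_a)m+\tfrac12|u|^2m-\lambda(\vartheta)(\sS u)u-\nabla\int_{\theta_a}^\vartheta\kappa(s)\,ds .
\end{aligned}
\end{equation}
Moreover $\vartheta-\theta_a=\varrho^{-1}(p-\theta_an)-\frac13|u|^2$. In $\cT^{3/2}$ this function is $O(X)$, and it differs from $p$ by $O(Y+X^2)$. By Lemma \ref{product}, \eqref{const} holds with $W=0$ and $\|R\|_{\cT^{1/2}}\lesssim\Lambda$. Lemma \ref{macro} gives $V\lesssim\Lambda$. Thus $X\lesssim\delta+X^2$, and by continuity
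\begin{equation}\label{globalN}
X+Y+\|(\Sigma,q)\|_{\cT^{1/2}}\lesssim\delta
\end{equation}
on the whole interval of existence.

\emph{Step 3: continuation.} We use the inequality $\|fg\|_{H^2}\lesssim\|f\|_\infty\|g\|_{H^2}+\|f\|_{W^{2,6}}\|g\|_3$, the corresponding commutator estimate, and $\|U\|_\infty+\|\nabla U\|_3\lesssim\delta$. They give
\[
\|(J_1,J_2)\|_{H^2}+\sum_{|\beta|\le3}\|[\pa^\beta,u\cdot\nabla]r\|_2\lesssim\delta\|\nabla z\|_{H^3}+\big(1+\|\nabla z\|_\infty+\|\nabla^2z\|_3\big)\|U\|_{H^3}.
\]
Hence the energy $I=\|(r,u)\|^2_{H^3}+\frac32\|h\|_{H^3}^2$ of \eqref{Ueq} satisfies $I'\lesssim(1+\|z\|^2_{\dot B^{5/2}})I$. By \eqref{globalN} it stays bounded on bounded intervals. The solution is therefore global, and \eqref{globalN} contains the asserted estimate.
\end{proof}

\section{Passage to the limit}

We restore $\e$, giving the weight $1$ to $w$ and the weight $2$ to $n,k,\Sigma,q$. For both models we have $\varrho^\e=1+a^\e+\e^2n^\e$, $w^\e=m^\e+\nabla K(a^\e)$ and
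\begin{equation}\label{conse}
\begin{gathered}
\pa_t\varrho^\e+\dv m^\e=0,\qquad\pa_tm^\e+\e^{-1}\nabla p^\e+\dv\Sigma^\e=0,\\
\pa_tp^\e+\tfrac53\e^{-1}\dv(\theta^\e w^\e)+\tfrac23\dv q^\e=0,
\end{gathered}
\end{equation}
where $\theta^\e=\theta_{a^\e}$. By \eqref{scale}, \eqref{aY} and either \eqref{global} or \eqref{globalN},
\begin{equation}\label{unif}
\begin{aligned}
&\|a^\e\|_{\cE^{3/2}\cap\cT^{5/2}}+\|(m^\e,p^\e,w^\e)\|_{\cE^{1/2}\cap\cT^{3/2}}\\
&\qquad+\|(\Sigma^\e,q^\e,n^\e,\pa_ta^\e)\|_{\cT^{1/2}}+\e\|n^\e\|_{\cE^{1/2}}\lesssim\delta_0 .
\end{aligned}
\end{equation}
We pass to subsequences freely; Lemma \ref{unique} will show that this is harmless. Weak limits are written without $\e$, and they obey the same bounds.

The functions $\pa_ta^\e$ are bounded in $L^2_tL^3$, and $\pa_t\PP m^\e$ in $L^2_t\dot H^{-1/2}$. By the theorems of Rellich and Ascoli,
\begin{equation}\label{slow}
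a^\e\to a\ \text{ in }H^1_{loc},\qquad\PP w^\e=\PP m^\e\to\PP m=\PP w\ \text{ in }L^2_{loc},
\end{equation}
locally uniformly in $t\ge0$. Put $\rho=1+a$, $\theta=\theta_a$ and $u=\theta m$. Then $\rho(0)=\rho_0$, $\PP m(0)=\PP m_0$, $w=m+\nabla K(a)$, and
\begin{equation}\label{weak}
\pa_ta+\dv m=0,\qquad\dv(\theta w)=0,\qquad\pa_t\PP m+\PP\dv\Sigma=0 .
\end{equation}
Since $\theta w=u-\frac25\kappa(\theta)\nabla\theta$, we have obtained the first line of \eqref{limit}.

\subsection{Local decay of sound waves}

We use the following case of the theorem of Koch and Tataru \cite{KT}: \emph{if $W\in L^2(\RR^3)$ is real, $E>0$, and $y\in H^1(\RR^3)$ solves $-\Delta y-Wy=Ey$, then $y=0$.}

\begin{lem}\label{spectrum}
Define $\mathcal B_t\phi=(\dv\phi',\frac53\theta(t)\nabla\phi_0)$ for $\phi=(\phi_0,\phi')\in H^1\times H(\mathrm{div})$. This operator is skew-adjoint for the scalar product $\int(\phi_0\psi_0+\frac35\rho(t)\,\phi'\cdot\psi')dx$. For almost every $t$ it has no eigenvalue other than $0$.
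\end{lem}

\begin{proof}
The first claim holds because $\nabla$ and $-\mathrm{div}$ are adjoint to each other. By \eqref{weak},
\[
\pa_ta+\theta w\cdot\nabla a=\dv(K'(a)\nabla a),
\]
where $K'>0$ and $\theta w\in L^2_tL^\infty$ is divergence free. Multiplying by $ae^{-\eta\la x\ra}$, we get
\[
\frac d{dt}\int a^2e^{-\eta\la x\ra}dx\lesssim\big(\eta^2+\eta\|w\|_\infty\big)\int a^2e^{-\eta\la x\ra}dx .
\]
Gronwall's inequality and $\eta\to0$ give $\|a(t)\|_2\le\|\rho_0-1\|_2$. As $a\in L^2_t\dot B^{5/2}$, we have $a(t)\in H^2$ for almost every $t$.

Fix such a $t$, and let $\mathcal B_t\phi=is\phi$ with $s\ne0$ real. Then $-\dv(\theta\nabla\phi_0)=E\phi_0$ with $E=\frac35s^2$. The function $y=\sqrt\theta\,\phi_0\in H^1$ solves $-\Delta y-Wy=Ey$ with $W=Ea-\theta^{-1/2}\Delta\sqrt\theta\in L^2$. Hence $\phi_0=0$, and then $\phi'=0$.
\end{proof}

\begin{lem}\label{strong}
We have $(\varrho^\e,\nabla a^\e,m^\e,p^\e)\to(\rho,\nabla a,m,0)$ in $L^r_{loc}([0,\infty)\times\RR^3)$ for $r<5$.
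\end{lem}

\begin{proof}
Put $\zeta^\e=(\frac53\dv(\theta^\e w^\e),\nabla p^\e)$. By \eqref{unif}, $(p^\e,w^\e)$ is bounded in $L^4_t\dot H^1$, so $\zeta^\e$ is bounded in $L^4_tL^2$. Let $\la\cdot,\cdot\ra$ be the unweighted scalar product of $L^2_x$. For $\phi\in C_c^\infty(\RR^3;\RR^4)$,
\[
\la\zeta^\e,\phi\ra=-\int\big(\tfrac53\theta^\e w^\e\cdot\nabla\phi_0+p^\e\,\dv\phi'\big)dx .
\]
By \eqref{conse}, $\e\pa_t(p^\e,w^\e)+\zeta^\e$ equals $\e$ times first derivatives of functions bounded in $L^2_tL^3$. Also $\pa_t\theta^\e$ is bounded in $L^2_tL^3$, and $\nabla\theta^\e$ in $L^\infty_tL^3$. With \eqref{slow} this gives
\begin{equation}\label{fast}
\e\frac d{dt}\la\zeta^\e,\phi\ra-\la\zeta^\e,\mathcal B_t\phi\ra\to0\qquad\text{in }L^2_{loc}([0,\infty)).
\end{equation}

The functions $\zeta^\e(t,x)\otimes\zeta^\e(t,y)$ are bounded in $L^2_tL^2(\RR^6)$. A weak limit defines, for almost every $t$, a symmetric Hilbert--Schmidt form $\mathcal M_t$ on $L^2(\RR^3;\RR^4)$. Take $\phi,\psi$ in a countable subset of $C_c^\infty$ which is dense in $H^1\cap W^{1,3/2}$. Since $\e\frac d{dt}(\la\zeta^\e,\phi\ra\la\zeta^\e,\psi\ra)\to0$ in distributions, \eqref{fast} yields
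\[
\mathcal M_t(\mathcal B_t\phi,\psi)+\mathcal M_t(\phi,\mathcal B_t\psi)=0\qquad\text{for almost every }t .
\]
By density this holds on the domain of $\mathcal B_t$. Represent $\mathcal M_t$ by a compact self-adjoint operator for the scalar product of Lemma \ref{spectrum}. This operator commutes with the unitary group $e^{s\mathcal B_t}$. Its eigenspaces for non-zero eigenvalues are thus finite dimensional and invariant, so their complexifications are spanned by eigenvectors of $\mathcal B_t$. By Lemma \ref{spectrum} they lie in
\[
\ker\mathcal B_t=\{(0,\phi'):\dv\phi'=0\}.
\]
This space is independent of $t$, and $\la\zeta^\e,\cdot\ra$ vanishes on it. Hence $\mathcal M_t$ vanishes on it too. It follows that $\mathcal M_t=0$, that is, $\la\zeta^\e,\phi\ra\to0$ in $L^2_{loc}([0,\infty))$ for each $\phi$.

Along a subsequence, for almost every $t$, we have $\la\zeta^\e(t),\phi\ra\to0$ for all $\phi$ in the countable set. The sequence $(p^\e,w^\e)(t)$ is bounded in $\dot H^{1/2}$, hence relatively compact in $L^2_{loc}$. Any limit point $(\bar p,\bar w)\in L^3$ satisfies
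\[
\nabla\bar p=0,\qquad\dv(\theta(t)\bar w)=0,\qquad\PP\bar w=\PP w(t).
\]
So $\bar p=0$, and $e=\bar w-w(t)$ satisfies $e=(I-\PP)((1-\theta)e)$. Since $\PP$ is bounded on $L^3$ and $\|1-\theta\|_\infty$ is small, $e=0$. By dominated convergence, $(p^\e,w^\e)\to(0,w)$ in $L^2_{loc}$ of space-time. We conclude by \eqref{slow}, \eqref{unif} and $L^\infty_tL^3\cap L^2_tL^\infty\subset L^5_{t,x}$.
\end{proof}

\subsection{Identification of the stress and uniqueness}

In the kinetic case we define a matrix-valued linear functional $\ell_a$ and a vector $\Phi$ by
\[
\ell_a(G)=\big(\sA,\cL_a^{-1}\bP^\perp(\mu^{-1/2}G)\big),\qquad\Phi=\theta_a^{-2}\sqrt\mu\,\Psi_a .
\]
Regarding them as functions of $\theta=\theta_a$, we put
\begin{equation}\label{coef}
\begin{gathered}
\lambda(\theta)=\theta^{-1}\ell_a(v_1v_2M_a)_{12},\qquad c_1(\theta)=-2\,\ell_a(v_1\Phi_2)_{12},\\
c_2(\theta)=-2\,\ell_a\big(v_1\pa_\theta\Phi_2-Q(\Phi_1,\Phi_2)\big)_{12}.
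\end{gathered}
\end{equation}
These functions are smooth near $1$, and $\lambda(1)=\lambda_0$.

\begin{lem}\label{stress}
In both cases $\Sigma=\rho(u\otimes u)^\circ-\lambda(\theta)\sS u+\tau$.
\end{lem}

\begin{proof}
In the fluid case $\vartheta^\e-\theta^\e=O(\e)$ in $L^2_tL^\infty$, and $\nabla u^\e$ is bounded in $L^2_tL^3$. The claim follows from \eqref{SigmaN} and Lemma \ref{strong}.

In the kinetic case, \eqref{feq} reads
\[
(\e\pa_t+v\cdot\nabla)f^\e+N'_{a^\e}\pa_ta^\e+\cL_{a^\e}k^\e=\Gamma(f^\e,f^\e).
\]
Write $f^\e=f_1^\e+\e f_2^\e$ with $f_2^\e=n^\e N'_{a^\e}+k^\e$. By \eqref{global}, $k^\e$ and $f_2^\e$ are bounded in $L^2_tL^3_x\sD$, and $f^\e$ in $L^\infty_tL^3_x\sH$. By \eqref{dec} and Lemma \ref{strong}, $f_1^\e\to f=m\cdot vN_a-\Psi_a\cdot\nabla a$ in $L^2_{loc}(\sZ)$. Hence, by \eqref{Gamma},
\[
\Gamma(f^\e,f^\e)=\Gamma(f_1^\e,f_1^\e)+\e\Gamma(f_2^\e,f_1^\e)+\e\Gamma(f^\e,f_2^\e)\to\Gamma(f,f)\quad\text{in }L^1_{loc}(\sD').
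\]
So $\Sigma=(\sA,k)$, where for almost every $(t,x)$
\begin{equation}\label{hilbert}
-\cL_ak=\pa_tN_a+v\cdot\nabla f-\Gamma(f,f).
\end{equation}

The rest is the classical computation of the Hilbert expansion (compare \cite{So}). Put $M=M_a$, $\mathcal Q=Q(M,\cdot)+Q(\cdot,M)$, $\pa_u=u\cdot\nabla_v$ and $G=\Phi\cdot\nabla\theta$. Then $\sqrt\mu f=G-\pa_uM$ and $\mathcal QG=v\cdot\nabla M$. The operator $Q$ commutes with translations in $v$. We may therefore differentiate this identity and $Q(M,M)=0$ in $v$, using Lemma \ref{burnett}:
\[
Q(\pa_uM,G)+Q(G,\pa_uM)=\pa_u(v\cdot\nabla M)-\mathcal Q\pa_uG,\qquad2Q(\pa_uM,\pa_uM)=-\mathcal Q\pa_u^2M .
\]
With these identities \eqref{hilbert} becomes
\[
\mathcal Q\big(\sqrt\mu k-\tfrac12\pa_u^2M+\pa_uG\big)=(\pa_t+u\cdot\nabla)M+\rho M\,v\otimes v:\nabla u+v\cdot\nabla G-Q(G,G).
\]
Since $\ker\cL_a$ is orthogonal to $\sA$, we have $\ell_a(\mathcal Q(\sqrt\mu h))=-(\sA,h)$ for $h\in\sD$. Integrating by parts in $v$ and using $\int vG\,dv=0$, we find that $\ell_a$ maps the left side to $\rho(u\otimes u)^\circ-\Sigma$.

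On the right side, $\ell_a$ annihilates the first term, which is radial in $v$. An $O(3)$-equivariant linear map from matrices to symmetric traceless matrices is a multiple of $\xi\mapsto(\xi+\xi^T)^\circ$, and the multiple is found by taking $\xi=e_1\otimes e_2$. Hence the second term gives $\lambda(\theta)\sS u$. Finally,
\[
v\cdot\nabla G-Q(G,G)=\sum_{i,j}\Big\{v_i\Phi_j\,\pa_i\pa_j\theta+\big(v_i\pa_\theta\Phi_j-Q(\Phi_i,\Phi_j)\big)\pa_i\theta\,\pa_j\theta\Big\}
\]
gives $-\tau$, by \eqref{coef}.
\end{proof}

\begin{lem}\label{unique}
If $\delta_0$ is small, then a solution of \eqref{limit} in the class \eqref{class} is determined by $\rho(0)$ and $\PP(\rho u)(0)$.
\end{lem}

\begin{proof}
Put $a=\rho-1$, $m=\rho u$, $w=m+\nabla K(a)$ and $y=(\nabla a,m)$. Since $\dv(\theta w)=0$ and $\dv(\nabla^2a)^\circ$ is a gradient, \eqref{limit} implies
\begin{gather*}
m=\PP m-\nabla K(a)+(I-\PP)((1-\theta)w),\\
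\pa_ta-K'(0)\Delta a=\dv\big((K'(a)-K'(0))\nabla a-(1-\theta)w\big),\qquad(\pa_t-\lambda_0\Delta)\PP m=\PP\dv\mathcal N .
\end{gather*}
Here $\mathcal N$ is a sum of terms $\phi(a)\,y\otimes y$ and $\phi(a)\,a\nabla y$ with $\phi$ smooth. For zero initial data, the energy estimate for the blocks of the heat equation gives $\|z\|_{\cE^s\cap\cT^{s+1}}\lesssim\|(\pa_t-c\Delta)z\|_{\cT^{s-1}}$. Apply this to the difference of two solutions, with $s=3/2$ for $a$ and $s=1/2$ for $\PP m$. By Lemma \ref{product},
\[
\|y_1-y_2\|_{\cE^{1/2}\cap\cT^{3/2}}\lesssim\delta_0\|y_1-y_2\|_{\cE^{1/2}\cap\cT^{3/2}},
\]
and so $y_1=y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
By \eqref{weak} and Lemmas \ref{strong} and \ref{stress}, every sequence $\e\to0$ has a subsequence converging to a solution of \eqref{limit} in the class \eqref{class} with the stated data. By Lemma \ref{unique} the whole family converges. The convergence of $F^\e=M_{a^\e}+\e\sqrt\mu f^\e$ follows from \eqref{slow} and the bound of $f^\e$ in $L^\infty_tL^3_x\sH$.
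\end{proof}

\section{Appendix}

\subsection{Known inequalities}

We write $L^2_l$ and $H^s_l$ for the spaces with the weight $\la v\ra^l$, and we put $l_0=(\gamma+\nu)/2\in(-3/4,3/2)$.

\begin{lem}\label{known}
Under our assumptions on the kernel,
\begin{gather}
\|f\|_{H^{\nu/2}_{\gamma/2}}+\|f\|_{L^2_{l_0}}\lesssim\|f\|_\sD\lesssim\|f\|_{H^{\nu/2}_{l_0}},\label{equiv}\\
(\cL f,f)\gtrsim\|\bP^\perp f\|_\sD^2,\label{coer}\\
|(\Gamma(f,g),h)|\lesssim\|\mu^{1/10}f\|_{L^2}\|g\|_\sD\|h\|_\sD+\|f\|_{L^2_{-l}}\|g\|_{L^2_{l_0+l}}\|h\|_{L^2_{l_0}}\qquad(l\ge0).\label{tri}
\end{gather}
\end{lem}

Inequalities \eqref{equiv} and \eqref{coer} are Propositions 2.2 and 2.1 of \cite{AMUXY}, and \eqref{tri} is \cite[Lemma 7.1]{MS}. The choices $l=0$ and $l=1$ give the two bounds in \eqref{Gamma}; the first of them is due to \cite{AMUXY2}. By \eqref{equiv} we have $\sZ\subset\sD\subset L^2_{-1}$, and hence $\la v\ra\sZ\subset L^2_1\subset\sD'$.

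\subsection{The Burnett functions}

For soft potentials $\sD$ is not contained in $\sH$. The next lemma supplies the missing weights by a dilation.

\begin{lem}\label{burnett}
Let $\pi_a(v)$ be a polynomial whose coefficients are smooth in $a$, and suppose that $\bP(\pi_aN_a)=0$. Then $h_a=\cL_a^{-1}(\pi_aN_a)$ is a smooth $\sZ$-valued function near $a=0$. Moreover $z\mapsto\mu^{-1/2}(\sqrt\mu h_a)(\cdot-z)$ is a smooth $\sD$-valued function near $z=0$.
\end{lem}

\begin{proof}
Fix $s>1$ close to $1$, and define $a'$ by $1+a=s^2(1+a')$. The dilation $G\mapsto s^5G(s\,\cdot)$ maps $M_{a'}$ to $M_a$. On $h=\mu^{-1/2}G$ it acts as
\[
\mathcal Rh(v)=s^5e^{-(s^2-1)|v|^2/4}h(sv).
\]
The operator $\mathcal R$ preserves the condition $\bP h=0$, and by \eqref{equiv} it is bounded from $\sD$ to $\sZ$. The homogeneity of the kernel gives $\cL_a\mathcal R=s^{2-\gamma}\mathcal R\cL_{a'}$. Therefore
\[
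h_a=s^{\gamma-2}\,\mathcal R\,\cL_{a'}^{-1}\big(\pi_a(\cdot/s)N_{a'}\big),
\]
which proves the first claim.

Because of the Gaussian factor in $\mathcal R$, the translate $\mu^{-1/2}(\sqrt\mu h_a)(\cdot-z)$ belongs to $\sD$. It is microscopic, and it solves the equation for $h_a$ with $M_a$ and $\pi_aM_a$ translated by $z$. By \eqref{Gamma}, the operator in that equation is a small perturbation of $\cL$ which depends smoothly on $z$. Inverting it proves the second claim.
\end{proof}

\subsection{Energy identities}

\begin{lem}\label{chain}
Let $T<\infty$, $g\in L^2_{t,x}(\sH\cap\sD)$ and $J=(\pa_t+v\cdot\nabla)g\in L^2_{t,x}\sD'$. Put $G_-=\max\{-\sqrt\mu-g,0\}$. Then $g\in C_tL^2_{x,v}$, $\|G_-\|_\sD\lesssim\|g\|_\sD$, and
\[
\frac12\frac d{dt}\|g\|^2_{L^2_{x,v}}=\int(J,g)\,dx,\qquad\frac12\frac d{dt}\|G_-\|^2_{L^2_{x,v}}=-\int(J,G_-)\,dx .
\]
\end{lem}

\begin{proof}
Since $\int b\,\min\{1,R^2\omega^2\}d\sigma\lesssim R^\nu$, we have
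\begin{equation}\label{ker}
\iint|v-v_*|^\gamma b\,\mu_*\min\{1,\la v_*\ra^2|v'-v|^2\}\,d\sigma dv_*\lesssim\la v\ra^{\gamma+\nu}.
\end{equation}
By \eqref{ker} and \eqref{equiv}, the multipliers $\chi(v/R)$, $R\ge1$, are uniformly bounded on $\sD$. On functions with a fixed compact support, the norm of $\sD$ is equivalent to that of $H^{\nu/2}$. Hence $C_c^\infty$ is dense in $\sD$ and in $\sD'$, and the multipliers converge strongly to the identity on both spaces.

Next, the function $\psi(y,z)=\max\{-y-z,0\}$, $y>0$, satisfies $\psi\le|z|$, $|\pa_z\psi|\le1$ and $|y\pa_y\psi|\le|z|$. Since $|v'|^2-|v|^2=|v_*|^2-|v_*'|^2$ and $|v_*'-v_*|=|v'-v|$, it follows that
\[
|G_-(v')-G_-(v)|\le|g(v')-g(v)|+C|g(v)|\min\{1,\la v_*\ra|v'-v|\}.
\]
With \eqref{ker} and $G_-\le|g|$, this gives $\|G_-\|_\sD\lesssim\|g\|_\sD$.

Cutoffs in $v$ and mollifiers in $(t,x)$, taken one-sided near the ends of the interval, commute with $\pa_t+v\cdot\nabla$. For the regularized functions both identities are elementary. The first one shows that these functions form a Cauchy sequence in $C_tL^2_{x,v}$. In the limit the sources converge strongly in $L^2_{t,x}\sD'$, while the functions and their negative parts converge weakly in $L^2_{t,x}\sD$. This proves the lemma.
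\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, Arch. Ration. Mech. Anal. 180 (2006).
\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, J. Funct. Anal. 262 (2012).
\bibitem{AMUXY2} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, Local existence with mild regularity for the Boltzmann equation, Kinet. Relat. Models 6 (2013).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{BLUY} C. Bardos, C. D. Levermore, S. Ukai, T. Yang, Kinetic equations: fluid dynamical limits and viscous heating, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008).
\bibitem{BU} C. Bardos, S. Ukai, The classical incompressible Navier--Stokes limit of the Boltzmann equation, Math. Models Methods Appl. Sci. 1 (1991).
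\bibitem{Bo} A. V. Bobylev, Quasistationary hydrodynamics for the Boltzmann equation, J. Stat. Phys. 80 (1995).
\bibitem{CC} C. Cao, K. Carrapatoso, Hydrodynamic limit for the non-cutoff Boltzmann equation, arXiv:2304.06362.
\bibitem{CGT} K. Carrapatoso, I. Gallagher, I. Tristani, The Navier--Stokes limit of kinetic equations for low regularity data, arXiv:2503.12046.
\bibitem{CL} J.-Y. Chemin, N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, J. Differential Equations 121 (1995).
\bibitem{Da} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier--Stokes equations, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem{DH} R. Danchin, L. He, The incompressible limit in $L^p$ type critical spaces, arXiv:1409.7323.
\bibitem{DL} R. Danchin, X. Liao, On the well-posedness of the full low-Mach number limit system in general critical Besov spaces, arXiv:1202.0016.
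\bibitem{DEL} A. De Masi, R. Esposito, J. L. Lebowitz, Incompressible Navier--Stokes and Euler limits of the Boltzmann equation, Comm. Pure Appl. Math. 42 (1989).
\bibitem{DLX} R. Duan, S. Liu, J. Xu, Global well-posedness in spatially critical Besov space for the Boltzmann equation, Arch. Ration. Mech. Anal. 220 (2016).
\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra, L. Wu, Ghost effect from Boltzmann theory, arXiv:2301.09427.
\bibitem{Fu} M. Fujii, Low Mach number limit of the global solution to the compressible Navier--Stokes system for large data in the critical Besov space, arXiv:2210.08743.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).
\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, Indiana Univ. Math. J. 53 (2004).
\bibitem{HWW} F. Huang, T.-Y. Wang, Y. Wang, Diffusive wave in the low Mach limit for compressible Navier--Stokes equations, Adv. Math. 319 (2017).
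\bibitem{HWWY} F. Huang, Y. Wang, Y. Wang, T. Yang, Justification of diffusion limit for the Boltzmann equation with a non-trivial profile, arXiv:1505.02258.
\bibitem{JLM} Q. Ju, R. Li, F. Meng, Low Mach number limit around the planar diffusion wave for 3D Navier--Stokes--Fourier equations, arXiv:2609.27281.
\bibitem{Ka} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Thesis, Kyoto University, 1983.
\bibitem{KT} H. Koch, D. Tataru, Carleman estimates and absence of embedded eigenvalues, Comm. Math. Phys. 267 (2006); arXiv:math-ph/0508052.
\bibitem{KGF} M. N. Kogan, V. S. Galkin, O. G. Fridlender, Stresses produced in gases by temperature and concentration inhomogeneities. New types of free convection, Sov. Phys. Usp. 19 (1976).
\bibitem{LSX} J. Liu, L.-Y. Shou, J. Xu, The Boltzmann equation in the homogeneous critical regularity framework, arXiv:2408.13610.
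\bibitem{LYY} T.-P. Liu, T. Yang, S.-H. Yu, Energy method for Boltzmann equation, Phys. D 188 (2004).
\bibitem{MeS} G. M\'etivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, Arch. Ration. Mech. Anal. 158 (2001).
\bibitem{MS} Y. Morimoto, S. Sakamoto, Global solutions in the critical Besov space for the non-cutoff Boltzmann equation, J. Differential Equations 261 (2016). Statements are numbered as in the arXiv version.
\bibitem{So} Y. Sone, Kinetic Theory and Fluid Dynamics, Birkh\"auser, 2002.
\end{thebibliography}

\end{document}
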